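\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\newtheorem{corletter}[thmletter]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Nil}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\JW}{\mathrm{JW}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\uw}{\underline{w}}
\newcommand{\uy}{\underline{y}}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}
\title[Jones--Wenzl projectors for Coxeter groups]{Existence of Jones--Wenzl projectors for arbitrary Coxeter groups}
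\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-colored Jones--Wenzl projector is an idempotent endomorphism of a Bott--Samelson bimodule for a dihedral group.
Hazi showed that it exists exactly when certain two-colored quantum binomial coefficients are invertible.
We extend this criterion to every element of every Coxeter group, for all Abe realizations over all commutative rings.
The obstructions all come from cosets of maximal dihedral reflection subgroups.
A local form of the criterion determines which stalks of an indecomposable object in the Hecke category have rank one.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a non-zero commutative ring, and let $(W,S)$ be a Coxeter system with $S$ finite.
A \emph{realization} of $(W,S)$ is a free $R$-module $V$ of finite rank with elements $\alpha_s\in V$ and $\alpha_s^\vee\in V^*$ for $s \in S$, such that $\langle\alpha_s^\vee,\alpha_s\rangle=2$ and $s(\lambda)=\lambda-\langle\alpha_s^\vee,\lambda\rangle\alpha_s$ defines an action of $W$.
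We always assume that each $\alpha_s$ is unimodular, i.e.~that some linear form takes the value $1$ on it.
For distinct $s,t\in S$ the \emph{two-colored quantum numbers} are given by
\[
[0]_s=0,\qquad [1]_s=1,\qquad [2]_s=-\langle\alpha_s^\vee,\alpha_t\rangle,\qquad [n+1]_s=[2]_s[n]_t-[n-1]_s,
\]
and by the same formulas with $s$ and $t$ exchanged.
The associated binomial coefficients $\qbinom{n}{k}_s$ are integral polynomials in $[2]_s$ and $[2]_t$.

Hazi \cite[Theorem~A]{hazi} proved that the two-colored Jones--Wenzl projector $\JW_R({}_sn)$ exists if and only if $\qbinom nk_s$ is invertible for all $0\le k\le n$.
He also showed that the projectors needed to define the diagrammatic Hecke category exist and are rotatable precisely when
\begin{equation}\label{eq:abe}
\qbinom{m_{st}}{k}_s=\qbinom{m_{st}}{k}_t=0\qquad\text{whenever } 0<k<m_{st}<\infty .
\end{equation}
A realization satisfying \eqref{eq:abe} is called an \emph{Abe realization}, and we fix one.
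The projector $\JW_R({}_sn)$ belongs to the element $sts\dotsm$ of length $n+1$ in the infinite dihedral group.
Our aim is to extend the existence theorem to all elements of all Coxeter groups.

Let $\OO$ be the symmetric algebra of $V$, with $V$ in degree $1$.
The \emph{roots} $x(\alpha_s)$, for $x\in W$ and $s\in S$, are unimodular and hence not zero divisors in $\OO$.
Let $Q$ be the ring obtained by inverting them.
For an expression $\uw=(s_1,\dots,s_d)$ and a subexpression $\epsilon\in\{0,1\}^d$ put
\[
\pi(\epsilon)=s_1^{\epsilon_1}\dotsm s_d^{\epsilon_d},\qquad
\beta_j(\epsilon)=s_1^{\epsilon_1}\dotsm s_{j-1}^{\epsilon_{j-1}}(\alpha_{s_j}).
\]
We realize the \emph{Bott--Samelson module} $B_{\uw}$ as the graded free $\OO$-module of functions $\{0,1\}^d\to\OO$ with basis
\[
b_J(\epsilon)=\prod_{j\in J}(1-\epsilon_j)\beta_j(\epsilon),\qquad J\subseteq\{1,\dots,d\}.
\]
The module $Q\otimes B_{\uw}$ consists of all $Q$-valued functions.
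It is the direct sum of \emph{components} indexed by the value of $\pi$.
Following Abe \cite{abe1}, a \emph{morphism} is an $\OO$-linear map which respects components.

Suppose $\uw$ is a reduced expression for $w$.
A \emph{Jones--Wenzl projector} $\JW_R(\uw)$ is an endomorphism of $B_{\uw}$ of degree zero which fixes the constant function $\one$, and whose image consists of functions depending only on $\pi(\epsilon)$.
We will see that it is necessarily idempotent and unique.
In the infinite dihedral group the two conditions say that the identity diagram has coefficient $1$ and that every cap kills the projector (Remark~\ref{rem:TL}).
For a Kac--Moody group, $\JW_R(\uw)$ projects the equivariant cohomology of a Bott--Samelson variety onto that of the Schubert variety.

A \emph{dihedral coset} is a coset $C=Px$ of a maximal dihedral reflection subgroup $P\le W$.
The group $P$ has two canonical Coxeter generators, and their roots and coroots define two-colored quantum numbers as above.
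Translation by the shortest element of $C$ identifies $P$ with $C$.
This gives $C$ its own reduced expressions, length function $\ell_C$ and Bruhat order $\le_C$.
Our main result is the following.

\begin{thmletter}\label{existence}
The projector $\JW_R(\uw)$ exists if and only if every dihedral coset $C$ with $|C\cap[e,w]|>1$ satisfies both of the following conditions.
\begin{enumerate}[label={\rm(\roman*)}]
\item The set $C\cap[e,w]$ has a greatest element $u$ with respect to $\le_C$.
\item If $\ell_C(u)=n+1$ and $t$ is the first letter of a reduced expression for $u$ in $C$, then $\qbinom nk_t$ is invertible in $R$ for all $0\le k\le n$.
\end{enumerate}
\end{thmletter}

When $W$ is dihedral the only coset is $W$, and we recover Hazi's criterion.
In general his theorem turns (ii) into the existence of $\JW_R({}_tn)$.
Condition (i) holds for all $C$ exactly when the Bruhat graph on $[e,w]$ is regular, which is the Carrell--Peterson form of rational smoothness \cite{carrell}.

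\begin{corletter}\label{finite}
Suppose $W$ is finite.
If $w$ is the longest element then $\JW_R(\uw)$ exists.
If $m_{st}$ is prime for all $s\ne t$ (for example in types $A$, $D$, $E$ and $H$), then $\JW_R(\uw)$ exists if and only if the Bruhat graph on $[e,w]$ is regular.
\end{corletter}

\subsection*{The Hecke category}

Theorem~\ref{existence} has a local form.
Let $x\le_Cu$ in a dihedral coset, where $\ell_C(u)=n+1$ and $u$ has first letter $t$.
Put
\[
\gamma_C(x,u)=\qbinom nk_t,\qquad
k=\begin{cases}
\lfloor (n+1-\ell_C(x))/2\rfloor&\text{if } tx<x,\\
\lfloor (n-\ell_C(x))/2\rfloor&\text{if } tx>x.
\end{cases}
\]
We say that $w$ is \emph{smooth in rank two at $x\le w$} if, for every dihedral coset $C\ni x$ such that $x$ is not $\le_C$-maximal in $C\cap[e,w]$, this set has a greatest element $u$ and $\gamma_C(x,u)$ is invertible.

\begin{thmletter}\label{stalks}
Suppose $R$ is a field and every $\alpha_s^\vee$ is non-zero.
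Let $B(w)$ be the indecomposable object indexed by $w$ in Abe's category of Soergel bimodules.
The stalk of $B(w)$ at $y\le w$ has rank one if and only if $w$ is smooth in rank two at every $x\in[y,w]$.
\end{thmletter}

Thus the two-colored binomial coefficients decide when a $p$-Kazhdan--Lusztig polynomial is trivial, for any Coxeter group and any such realization.

For realizations coming from Kac--Moody groups, Theorem~\ref{stalks} is essentially known.
Juteau--Williamson \cite{jw}, refining Kumar's criterion \cite{kumar} and using \cite{fw}, characterized the $p$-smooth locus of a Schubert variety by the numerators of equivariant multiplicities.
Dyer \cite{dyerranktwo} had computed these numerators from rank two data.
Fiebig \cite{fiebig} determined the rank one stalks under the GKM hypothesis that adjacent edges of the Bruhat graph have non-proportional roots.
Elias--Libedinsky \cite{el} treated projectors for universal Coxeter groups, including elements which are not rationally smooth.

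We borrow from Dyer the idea of comparing the two ends of an edge one dihedral coset at a time; see also \cite{gg} for a recent use of such comparisons.
That argument needs distinct reflections to have non-proportional roots, and a general realization cannot be lifted to one with this property (Remark~\ref{rem:exotic}).
Our main new step, Theorem~\ref{edge}, removes the hypothesis.
In characteristic zero the reflections sharing a root generate a Coxeter group without braid relations, and the realization of that subgroup can be deformed.
The passage from numerators to projectors and stalks is then algebraic, and needs no flag variety.

\section{Preliminaries}

Let $T$ be the set of reflections in $W$.
The \emph{Bruhat graph} has an edge $x\to tx$, labeled $t\in T$, whenever $\ell(tx)>\ell(x)$.
For $x\le w$ put
\[
T_w(x)=\{t\in T: tx\le w\},
\]
so that $|T_w(x)|$ is the degree of $x$ in $[e,w]$.
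We use the following standard facts.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c1}
A reflection subgroup $W'$ has canonical Coxeter generators, and its set of reflections is $T\cap W'$.
Each coset $C=W'x$ has a unique shortest element $x_C$.
The map $u\mapsto ux_C$ is an isomorphism from the labeled Bruhat graph of $W'$ to the subgraph on $C$ \cite{dyer90,dyer91}.
We use it to define $\ell_C$ and $\le_C$.
In particular $C\cap[e,w]$ is a lower set in $C$.
These structures can be read off from the graph, so they are compatible with passing to smaller reflection subgroups.

\item\label{c2}
Two distinct reflections lie in a unique maximal dihedral reflection subgroup.
In the geometric representation, its reflections are those whose roots lie in the plane spanned by the two given roots \cite[\S3]{dyer91}.
If the product of the two reflections has finite order, this subgroup is conjugate to a standard parabolic subgroup of rank two \cite[V, \S3.3 and \S4, Exercise~2]{bourbaki}.

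\item\label{c3}
Deodhar's inequality $|T_w(x)|\ge\ell(w)$ holds for all $x\le w$ \cite{dyer93}.

\item\label{c4}
In rank at most two, two elements are adjacent exactly when their lengths have different parity.
Hence a finite non-empty lower set is of one of two kinds.
Either it has a greatest element $u$ and every vertex has degree $\ell(u)$, or it has two maximal elements and adjacent vertices have different degrees.
\end{enumerate}
A reflection subgroup may have infinite rank.
This is harmless, since any finite subset of it lies in a standard parabolic subgroup of finite rank.

Next we reduce questions about Abe realizations to characteristic zero.
For $m>2$ let $\Psi_m$ be the minimal polynomial of $4\cos^2(\pi/m)$.
Its roots are the numbers $2+\zeta+\zeta^{-1}$ with $\zeta$ a primitive $m$th root of unity.
By \cite[Theorem~3.8]{hazi}, condition \eqref{eq:abe} is equivalent to
\begin{equation}\label{eq:psi}
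\Psi_{m_{st}}([2]_s[2]_t)=0\quad\text{if } 2<m_{st}<\infty,\qquad [2]_s=[2]_t=0\quad\text{if } m_{st}=2 .
\end{equation}
Let $\Lambda$ be the quotient of $\ZZ[a_{st}:s\ne t]$ by these relations, with $a_{st},a_{ts}$ in the roles of $[2]_s,[2]_t$.
It is a tensor product of torsion-free rings, one for each pair $\{s,t\}$.
The ring $\Lambda\otimes\CC$ is reduced, because $\Psi_m$ has simple non-zero roots.
So $\Lambda$ embeds in a finite product $\prod_iK_i$ of fields of characteristic zero.
Put $V_\Lambda=\bigoplus_s\Lambda\alpha_s$, with $\langle\alpha_s^\vee,\alpha_t\rangle=-a_{st}$ for $s \neq t$.

\begin{lem}\label{universal}
The module $V_\Lambda$ is an Abe realization, and it maps equivariantly to every Abe realization $V$, preserving simple roots.
Moreover:
\begin{enumerate}[label={\rm(\roman*)}]
\item for $t=xsx^{-1}$, the root $\alpha_t=x(\alpha_s)$ depends only on $t$, up to a unit of $R$;
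\item $V$ is an Abe realization of every reflection subgroup;
\item if $R$ is a field of characteristic zero, then distinct reflections with proportional roots have a product of infinite order.
\end{enumerate}
\end{lem}

\begin{proof}
First work over a field of characteristic zero, assuming \eqref{eq:psi}.
Let $s \neq s'$ be simple with $M=m_{ss'}<\infty$.
Their Cartan matrix is invertible, so $V$ is the direct sum of the plane $\langle\alpha_s,\alpha_{s'}\rangle$ and a subspace fixed by $s$ and $s'$.
On the plane, $ss'$ has determinant $1$ and trace $[2]_s[2]_{s'}-2$.
Its eigenvalues there are therefore primitive $M$th roots of unity, and it is $-1$ if $M=2$.
So $(ss')^M=1$.
Applying this to each $K_i$ shows that $W$ acts on $V_\Lambda$.
The map to $V$ comes from \eqref{eq:psi}.

Now let $t\ne t'$ be reflections with $tt'$ of finite order $m$.
By \ref{c2}, $tt'$ is conjugate to a power of some $ss'$ as above.
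Its trace on $V$ is thus $\dim V-2+\xi+\xi^{-1}$, with $\xi$ a primitive $m$th root of unity.
Computing the trace directly gives
\[
\langle\alpha_t^\vee,\alpha_{t'}\rangle\langle\alpha_{t'}^\vee,\alpha_t\rangle=2+\xi+\xi^{-1}.
\]
Proportional roots would make the left side equal to $4$, which proves (iii).
We also obtain \eqref{eq:psi} for the pair $t,t'$ when $m>2$.
When $m=2$ it holds because commuting reflections with independent roots fix each other's roots.

It suffices to prove (i) and (ii) for $V_\Lambda$.
Statement (ii) has just been checked over each $K_i$.
For (i), let $\alpha,\alpha'$ be two choices and take a linear form $\phi$ with $\phi(\alpha)=1$.
Over each $K_i$ both vectors span the image of $1-t$, so $\alpha'=\phi(\alpha')\alpha$.
Since $\alpha'$ is unimodular, $\phi(\alpha')$ is a unit.
\end{proof}

We fix a root $\alpha_t$, with its matching coroot, for each $t\in T$, and we make these choices in $V_\Lambda$.
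Other choices change the binomial coefficients of a dihedral subgroup only by units.

We use a sign-twisted form of the nil Hecke ring of Kostant--Kumar \cite{kk}.
In the skew group ring $\bigoplus_{x\in W}Q\delta_x$, where $\delta_xg=x(g)\delta_x$, put $D_t=\alpha_t^{-1}(1+\delta_t)$ for $t\in T$.
Then
\begin{equation}\label{eq:commute}
D_t^2=0,\qquad D_tg=t(g)D_t+\frac{g-t(g)}{\alpha_t}\quad(g \in Q).
\end{equation}
For an expression $\uw=(s_1,\dots,s_d)$ we write
\[
D_{\uw}=D_{s_1}\dotsm D_{s_d}=\sum_xE_{x,\uw}\delta_x,\qquad
E_{x,\uw}=\sum_{\pi(\epsilon)=x}\frac1{\beta_1(\epsilon)\dotsm\beta_d(\epsilon)}.
\]
These sums were computed in rank two by Abe.

\begin{thm}[{\cite[\S2.2]{abe2}}]\label{ranktwo}
Let $W$ be the infinite dihedral group, with any realization.
If $\uw$ is a reduced expression for $w\neq e$ and $x\le w$, then up to a unit of $R$ we have
\[
E_{x,\uw}=\gamma_W(x,w)\prod_{r\in T_w(x)}\alpha_r^{-1}.
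\]
\end{thm}

\begin{lem}\label{braid}
For any $W$, the element $D_{\uw}$ is zero if $\uw$ is not reduced.
If $\uw$ is reduced, then $D_{\uw}$ depends only on $w$, up to a unit of $R$.
Theorem~\ref{ranktwo} also holds for Abe realizations of finite dihedral groups, and there $\gamma_W(x,w)$ is a unit if $w$ is the longest element.
\end{lem}

\begin{proof}
Let $m=m_{st}<\infty$, and regard $V$ as a realization of the infinite dihedral group on $s,t$.
A lower interval of length at most $m$ in that group maps isomorphically, as a graph, onto its image in $\langle s,t\rangle$.
So Theorem~\ref{ranktwo} descends.

Let $\uw$ be alternating of length $m$, and compute in the infinite dihedral group.
For $r\in\{s,t\}$ we have
\[
E_{x,(\uw,r)}=(E_{x,\uw}-E_{xr,\uw})/x(\alpha_r).
\]
This vanishes whenever $x,xr\le w$.
Indeed, if $r$ is the last letter of $\uw$ we use $D_r^2=0$.
Otherwise the numerator given by Theorem~\ref{ranktwo} is $\qbinom mk$ with $0<k<m$.
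Hence $E_{x,\uw}=E_{w,\uw}$ for all $x\le w$.
Back in $\langle s,t\rangle$, both alternating expressions of length $m$ therefore give a unit multiple of
\[
\Bigl(\prod_{r\in T\cap\langle s,t\rangle}\alpha_r\Bigr)^{-1}\sum_{x\in\langle s,t\rangle}\delta_x .
\]
This proves the last claim, and shows that the braid relations hold up to units.
The first two claims follow from the Matsumoto--Tits theorem.
\end{proof}

Fix a reduced expression for each $w$, and write $D_w=\sum_{x\le w}E_{x,w}\delta_x$.
Up to a unit we have $E_{w,w}=\prod_{tw<w}\alpha_t^{-1}$.
By \eqref{eq:commute} and Lemma~\ref{braid}, the left $\OO$-module $\Nil=\bigoplus_w\OO D_w$ is a ring.
It contains every $\delta_x$, since $\delta_s=\alpha_sD_s-1$, and hence every $D_t$ by conjugation.
The \emph{numerator} at $x\le w$ is
\[
N_{x,w}=E_{x,w}\prod_{t\in T_w(x)}\alpha_t .
\]
It is homogeneous of degree $|T_w(x)|-\ell(w)$, and $N_{w,w}$ is a unit.

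By Lemma~\ref{universal}, all of this applies to a reflection subgroup $W'$.
We transport it to a coset $C$ of $W'$ by right multiplication by $\delta_{x_C}$, and write $D^C_u$, $E^C_{x,u}$, $T^C_u(x)$ and $N^C_{x,u}$ for the results.
For a dihedral coset and $\ell_C(u)>0$, the numerator $N^C_{x,u}$ is a unit multiple of $\gamma_C(x,u)$.

\section{Numerators}

In this section we show that invertibility of the numerators is detected in rank two.

Suppose first that $R=K$ is a field of characteristic zero, and let $\alpha$ be a root.
Let $\OO_\alpha$ be the localization of $\OO$ at the prime $(\alpha)$, and put
\[
T_\alpha=\{t\in T:\alpha_t\in K\alpha\},\qquad U_\alpha=\langle T_\alpha\rangle .
\]
The group $U_\alpha$ preserves $K\alpha$ and acts trivially on $V/K\alpha$, so its reflections are exactly $T_\alpha$.
By Lemma~\ref{universal}(iii) it is a \emph{universal} Coxeter group, i.e.~it has no braid relations.

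\begin{lem}\label{localize}
Let $w\in W$ and let $C$ be a coset of $U_\alpha$.
There exist $g_u\in\OO_\alpha$ such that
\[
E_{x,w}=\sum_{u\in C\cap[e,w]}g_uE^C_{x,u}\qquad\text{for all }x\in C.
\]
Moreover $E^C_{x,u}\in K\alpha^{-\ell_C(u)}$.
\end{lem}

\begin{proof}
Let $\Nil'$ be the nil Hecke ring of $U_\alpha$.
Each $t\in T_\alpha$ preserves $\OO_\alpha$ and acts trivially on its residue field.
So $\OO_\alpha\Nil'$ is a ring, by \eqref{eq:commute}.
Consider
\[
\mathcal M=\sum_{x\in W}\OO_\alpha\Nil'\delta_x=\bigoplus_C\bigoplus_{u\in C}\OO_\alpha D^C_u .
\]
For $s\in S$ we have $\delta_xD_s=x(\alpha_s)^{-1}(\delta_x+\delta_{xs})$.
If $t=xsx^{-1}$ lies in $T_\alpha$, this is a scalar multiple of $D_t\delta_x$.
Otherwise it lies in $\OO_\alpha\delta_x+\OO_\alpha\delta_{xs}$.
Hence $\mathcal MD_s\subseteq\mathcal M$, and so $D_w\in\mathcal M$.

Expand $D_w$ in the basis $D^C_u$.
If $u$ is maximal in $C$ among the elements with non-zero coefficient, then $E_{u,w}\ne0$, so $u\le w$.
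As $C\cap[e,w]$ is a lower set, only its elements occur.
The last claim holds because every root of $U_\alpha$ is a multiple of $\alpha$.
\end{proof}

For $x\le_Cu$ in $C\cap[e,w]$, Deodhar's inequality in $U_\alpha$ gives
\begin{equation}\label{eq:tight}
\ell_C(u)\le|T^C_u(x)|\le|T_w(x)\cap T_\alpha| .
\end{equation}

\begin{prop}\label{polynomial}
For any Abe realization over any $R$, we have $N_{x,w}\in\OO$.
\end{prop}

\begin{proof}
Over a field of characteristic zero, Lemma~\ref{localize} and \eqref{eq:tight} show that $N_{x,w}\in\OO_\alpha$ for every root $\alpha$.
No other poles are possible, so $N_{x,w}\in\OO$.

Over $\Lambda$, write $N_{x,w}=F/G$ with $F \in \OO$ and $G$ a product of roots.
The module $\OO/(G)$ is filtered by shifts of the symmetric algebras of the projective modules $V_\Lambda/\Lambda\alpha$, so it is flat over $\Lambda$.
It therefore embeds in the product of its base changes to the $K_i$.
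The image of $F$ vanishes there, so $G$ divides $F$.
The general case follows by specialization.
\end{proof}

Call a realization over a field of characteristic zero \emph{separated} if distinct reflections have non-proportional roots.
The geometric representation is an example.
In the separated case $U_{\alpha_t}=\{e,t\}$.
For an edge $y\to z=ty$ in $[e,w]$, Lemma~\ref{localize} then gives
\begin{equation}\label{eq:gkm}
\alpha_tE_{y,w},\ \alpha_tE_{z,w}\in\OO_{\alpha_t},\qquad
\alpha_tE_{y,w}\equiv\alpha_tE_{z,w}\pmod{\alpha_t}.
\end{equation}
The next lemma and the separated case of the theorem after it follow the method of \cite{dyerranktwo}.

\begin{lem}\label{regular}
For $y\le w$ the following are equivalent.
\begin{enumerate}[label={\rm(\roman*)}]
\item $|T_w(x)|=\ell(w)$ for all $x\in[y,w]$.
\item For every dihedral coset $C$ containing an edge of $[y,w]$, the set $C\cap[e,w]$ has a greatest element.
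\end{enumerate}
\end{lem}

\begin{proof}
Let $x\to z=tx$ be an edge of $[y,w]$.
By \ref{c2}, the other edges at $x$ or $z$ are partitioned by the dihedral cosets containing this edge.
If (ii) holds, then \ref{c4} gives $|T_w(x)|=|T_w(z)|$.
Since $|T_w(w)|=\ell(w)$, we obtain (i).

Assume (i), and work in the geometric representation.
The numerators on $[y,w]$ are scalars, and \eqref{eq:gkm} says that
\[
N_{x,w}\prod_{r\in T_w(z)\setminus t}\alpha_r\equiv N_{z,w}\prod_{r\in T_w(x)\setminus t}\alpha_r\pmod{\alpha_t}.
\]
Both products are non-zero modulo $\alpha_t$.
Starting from $N_{w,w}\ne0$, it follows that all these numerators are non-zero.
Two of the roots $\alpha_r$ are proportional modulo $\alpha_t$ exactly when their reflections lie in the same maximal dihedral subgroup containing $t$.
By unique factorization in $\OO/(\alpha_t)$, the vertices $x$ and $z$ have equal degrees in $C\cap[e,w]$ for each dihedral coset $C$ through the edge.
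Now apply \ref{c4}.
\end{proof}

\begin{thm}\label{edge}
Let $V$ be any Abe realization, and let $y\to z=ty$ be an edge of $[e,w]$ with $|T_w(y)|=\ell(w)$.
Let $\PP$ be a finite family of reflection subgroups of rank at most two, all containing $t$, such that each element of $(T_w(y)\cup T_w(z))\setminus t$ lies in exactly one of them.
Suppose that each $Py\cap[e,w]$, for $P\in\PP$, has a greatest element $u_P$.
For $x\in\{y,z\}$ write $N_x=N_{x,w}$ and $N^P_x=N^{Py}_{x,u_P}$.
Then these numerators lie in $R$, and
\begin{equation}\label{eq:edgeN}
N_y\prod_{P\in\PP}N^P_z=N_z\prod_{P\in\PP}N^P_y .
\end{equation}
\end{thm}

\begin{proof}
By \ref{c4} we have $|T_w(z)|=|T_w(y)|=\ell(w)$, and all the numerators have degree zero.
They lie in $R$ by Proposition~\ref{polynomial}.
Abbreviate $E_x$ and $E^P_x$ in the same way as $N_x$ and $N_x^P$.
Dividing \eqref{eq:edgeN} by
\[
\Delta=\alpha_t^{|\PP|+1}\prod_{r\in T_w(y)\setminus t}\alpha_r\prod_{r\in T_w(z)\setminus t}\alpha_r
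\]
gives the equivalent identity
\begin{equation}\label{eq:edgeE}
E_y\prod_PE^P_z=E_z\prod_PE^P_y ,
\end{equation}
which is insensitive to rescaling roots.
It is enough to treat $V_\Lambda$, so we may assume that $R=K$ is a field of characteristic zero.
Put $\alpha=\alpha_t$.

\emph{Step 1: $V$ is separated.}
Apply \eqref{eq:gkm} to $W$ and to each $P$.
After multiplication by $\alpha^{|\PP|+1}$, the two sides of \eqref{eq:edgeE} are congruent modulo $\alpha$.
Since $\Delta/\alpha^{|\PP|+1}$ is a unit in $\OO_\alpha$, the two sides of \eqref{eq:edgeN} are congruent too.
They are scalars, so they are equal.

\emph{Step 2: $W$ is universal and all roots are proportional.}
Rescale so that every simple root equals $\alpha$.
Let $\widetilde V$ be the free $\QQ[q]$-module on symbols $\tilde\alpha_s$, with $\langle\tilde\alpha_s^\vee,\tilde\alpha_{s'}\rangle=q$ for $s\ne s'$.
This is an Abe realization, because $W$ has no braid relations.
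At $q=-2$ it is the geometric representation, so it is separated over $\QQ(q)$.
By Step~1, \eqref{eq:edgeE} holds for $\widetilde V$.
The specialization $q\mapsto2$, $\tilde\alpha_s\mapsto\alpha$ is equivariant and sends roots to $\pm\alpha$.
Hence \eqref{eq:edgeE} holds for $V$.

\emph{Step 3: the general case.}
Let $C=U_\alpha y$ and $P'=\langle T_\alpha\cap P\rangle$, so that $P'$ is the group $U_\alpha$ formed inside $P$.
For $x\in\{y,z\}$ put
\[
a(x)=|T_w(x)\cap T_\alpha|,\qquad a_P(x)=|T_w(x)\cap T_\alpha\cap P|.
\]
Then $a(x)-1=\sum_P(a_P(x)-1)$.
Let $\lambda(x)$ and $\lambda_P(x)$ be the images of $\alpha^{a(x)}E_x$ and $\alpha^{a_P(x)}E^P_x$ in the residue field of $\OO_\alpha$.
They are $N_x$ and $N_x^P$ times non-zero factors.

Call $u\in C\cap[e,w]$ \emph{tight for $x$} if $x\le_Cu$ and $\ell_C(u)=a(x)$.
Lemma~\ref{localize} and \eqref{eq:tight} give
\begin{equation}\label{eq:lambda}
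\lambda(x)=\sum_{u\text{ tight for }x}\bar g_u\,\alpha^{a(x)}E^C_{x,u},
\end{equation}
where $\bar g_u$ is the residue of $g_u$.
If $u$ is tight for $x$, then equality holds throughout \eqref{eq:tight}.
So every neighbor of $x$ in $C\cap[e,w]$ lies below $u$ in $C$.
This includes $tx$, and \eqref{eq:tight} at $tx$ gives $a(tx)\ge a(x)$.
Consequently $a(x)>a(tx)$ forces $N_x=0$.
The same argument inside $P$ shows that $a_P(x)>a_P(tx)$ forces $N^P_x=0$.

Suppose $a_P(y)>a_P(z)$ for some $P$.
Then the right side of \eqref{eq:edgeN} is zero.
Either the opposite strict inequality holds for another member of $\PP$, or $a(y)>a(z)$.
In both cases the left side is zero as well.
The case $a_P(z)>a_P(y)$ is symmetric.

We may therefore assume that $a_P(y)=a_P(z)=:a_P$ for all $P$.
Then $a(y)=a(z)=:a$, and the same elements are tight for $y$ and for $z$.
By \ref{c4}, the set $P'y\cap[e,w]$ has a greatest element $v_P$, of length $a_P$ in $P'y$.
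The analogue of \eqref{eq:lambda} inside $P$ thus has a single term:
\[
\lambda_P(x)=\bar g_P\,\alpha^{a_P}E^{P'y}_{x,v_P}\qquad(x\in\{y,z\}),
\]
with $\bar g_P$ independent of $x$.

Let $u$ be tight.
Every element of $P'y\cap[e,w]$ is a neighbor of $y$ or of $z$, and so lies below $u$ in $C$.
Hence $v_P$ is also the greatest element of $\{x\in P'y:x\le_Cu\}$.
Moreover $|T^C_u(y)|=\ell_C(u)$.
Identifying $C$ with $U_\alpha$, we can apply Step~2 to $u$ and the family of the $P'$.
This yields
\[
E^C_{y,u}\prod_PE^{P'y}_{z,v_P}=E^C_{z,u}\prod_PE^{P'y}_{y,v_P}.
\]
Put $A=a+\sum_Pa_P$.
Multiply by $\alpha^A\bar g_u\prod_P\bar g_P$ and sum over all tight $u$ to obtain
\[
\lambda(y)\prod_P\lambda_P(z)=\lambda(z)\prod_P\lambda_P(y).
\]
This is \eqref{eq:edgeN} multiplied by the residue of $\alpha^A/\Delta$.
That residue is non-zero, since $\alpha$ divides $\Delta$ exactly $|\PP|+2a-1=A$ times.
\end{proof}

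\begin{thm}\label{detect}
Let $y\le w$.
The numerators $N_{x,w}$ are units in $\OO$ for all $x\in[y,w]$ if and only if $w$ is smooth in rank two at all $x\in[y,w]$.
\end{thm}

\begin{proof}
We use downward induction on $y$, the case $y=w$ being clear.
Let $y<w$ and assume one of the two conditions.
By induction both hold at all $x\in[y,w]$ other than $y$.

A homogeneous unit has degree zero, so the first condition implies Lemma~\ref{regular}(i).
The second implies Lemma~\ref{regular}(ii).
In either case both statements of that lemma hold.

Let $y\to z=ty$ be any edge of $[y,w]$.
Apply Theorem~\ref{edge} to the maximal dihedral subgroups $P\ni t$ for which $Py\cap[e,w]\ne\{y,z\}$.
The numerator $N_z$ is a unit.
So is each $N^P_z$, either because $z=u_P$ or because $w$ is smooth in rank two at $z$.
By \eqref{eq:edgeN}, $N_y$ is a unit if and only if all the $\gamma_{Py}(y,u_P)$ are units.
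For the remaining $P\ni t$ this binomial coefficient equals $1$.

There is at least one such edge.
Moreover, if $y$ is not maximal in $C\cap[e,w]$ for a dihedral coset $C \ni y$, then $C$ contains such an edge.
So $N_y$ is a unit if and only if $w$ is smooth in rank two at $y$.
\end{proof}

\section{Existence}

Fix a reduced expression $\uw=(s_1,\dots,s_d)$ for $w$, and put $B=B_{\uw}$.
We may take $D_w=D_{\uw}$.
The usual intersection form on $B$ is
\[
\langle b,b'\rangle=\sum_\epsilon\frac{(-1)^{\ell(\pi(\epsilon))}\,b(\epsilon)b'(\epsilon)}{\beta_1(\epsilon)\dotsm\beta_d(\epsilon)} .
\]
It has degree $-d$, and distinct components are orthogonal.

This form is $\OO$-valued and perfect.
For $d=1$ its Gram matrix is $\left(\begin{smallmatrix}0&1\\1&\alpha_s\end{smallmatrix}\right)$.
In general $B=B_{(s_1)}\otimes_\OO B_{(s_2,\dots,s_d)}$, where $\OO$ acts on the right of $B_{(s)}$ by $(p,p')g=(pg,p's(g))$.
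We have $\langle b\otimes c,b'\otimes c'\rangle=\langle b\langle c,c'\rangle,b'\rangle$, so tensor products of dual bases are dual bases.
It follows that every morphism $f$ has an adjoint morphism $f^\dagger$.

Let $\Nil_w=\bigoplus_{v\le w}\OO D_v$, and define
\[
\pi_*b=\sum_\epsilon\frac{b(\epsilon)}{\beta_1(\epsilon)\dotsm\beta_d(\epsilon)}\,\delta_{\pi(\epsilon)} .
\]
Then $\pi_*b_J=\prod_{j\notin J}D_{s_j}$.
By Lemma~\ref{braid} and the subword property, $\pi_*$ maps $B$ onto $\Nil_w$.
If $\one_x$ denotes the characteristic function of $\pi^{-1}(x)$, then
\begin{equation}\label{eq:push}
\pi_*b=\sum_{x\le w}(-1)^{\ell(x)}\langle b,\one_x\rangle\,\delta_x .
\end{equation}

For a function $\eta:[e,w]\to Q$ put $\pi^*\eta=\eta\circ\pi$, and let $Z_w=\{\eta:\pi^*\eta\in B\}$.
The form is perfect and $\pi_*$ is onto.
So \eqref{eq:push} identifies $Z_w$ with the $\OO$-dual of $\Nil_w$, under the pairing $(\eta,\sum_xh_x\delta_x)=\sum_x(-1)^{\ell(x)}\eta(x)h_x$.
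We obtain a map between free modules of the same rank,
\[
c=\pi_*\pi^*:Z_w\longrightarrow\Nil_w,\qquad\eta\longmapsto\sum_x\eta(x)E_{x,w}\delta_x .
\]
For a Schubert variety this is the cap product with the fundamental class.

\begin{lem}\label{poincare}
The projector $\JW_R(\uw)$ exists if and only if $c$ is bijective.
In that case it equals $\pi^*c^{-1}\pi_*$, so it is unique and idempotent.
\end{lem}

\begin{proof}
If $c$ is bijective, then $\pi^*c^{-1}\pi_*$ has degree zero, respects components, and fixes $\one=\pi^*1$.
It is therefore a Jones--Wenzl projector.

Conversely, let $f$ be a Jones--Wenzl projector, and write $f=\pi^*g$ with $g:B\to Z_w$.
The degree zero part of $B$ is $R\one$, so $f^\dagger\one$ is a scalar multiple of $\one$.
The component at $w$ has rank one and $f$ is the identity on it, so this scalar is $1$.
Hence $f^\dagger\one_x=\one_x$ for all $x$, and \eqref{eq:push} gives $\pi_*f=\pi_*$.
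Thus $cg=\pi_*$ is onto.
A surjection between free modules of equal finite rank is bijective, so $c$ is bijective and $g=c^{-1}\pi_*$.
\end{proof}

\begin{lem}\label{det}
Up to a unit, $\det c=\prod_{x\le w}N_{x,w}$.
\end{lem}

\begin{proof}
Use the basis $D_v$ of $\Nil_w$ and the dual basis of $Z_w$.
The matrix $(E_{x,v})_{x,v\le w}$ is triangular, so
\[
\det c=\pm\prod_{x\le w}E_{x,w}E_{x,x}^{-2}.
\]
Up to a unit, $E_{x,x}^{-1}$ is the product of the roots on the edges whose upper end is $x$.
So $\prod_xE_{x,x}^{-2}$ contains the root of each edge of $[e,w]$ twice, as does $\prod_x\prod_{t\in T_w(x)}\alpha_t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{existence}]
By Lemmas~\ref{poincare} and \ref{det} and Proposition~\ref{polynomial}, the projector exists if and only if every $N_{x,w}$ is a unit.
By Theorem~\ref{detect}, this holds if and only if $w$ is smooth in rank two at every $x\le w$.

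Let $C$ be a dihedral coset with $|C\cap[e,w]|>1$.
Its shortest element is not maximal in $C\cap[e,w]$, so smoothness in rank two at that element gives (i).
Given (i), the coefficients $\gamma_C(x,u)$ for $x\le_Cu$ run through the $\qbinom nk_t$ with $0\le k\le n/2$, and $\gamma_C(u,u)=1$.
Since $\qbinom nk_t=\qbinom n{n-k}_t$, their invertibility is condition (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{finite}]
If $w$ is the longest element, then $C\cap[e,w]=C$ for every $C$, and the binomial coefficients are units by Lemma~\ref{braid}.

Suppose all $m_{st}$ are prime.
By \ref{c2}, each maximal dihedral subgroup has order $2m$ with $m$ prime, and $[m]_t=0$ for its generators $t$ by Lemma~\ref{universal}(ii).
The ideal generated by $[k]_t$ and $[m]_t$ contains $[\gcd(k,m)]_t$ \cite[Lemma~3.1]{hazi}.
So $[k]_t$ is a unit for $0<k<m$, and condition (ii) of Theorem~\ref{existence} is automatic.
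By Lemma~\ref{regular}, condition (i) is equivalent to regularity of the Bruhat graph on $[e,w]$.
\end{proof}

\begin{rem}\label{rem:TL}
Let $W$ be infinite dihedral and let $\uw=(s,t,s,\dots)$ have length $n+1$.
Over a Noetherian domain with Demazure surjectivity, the degree zero endomorphisms of $B_{\uw}$ form the two-colored Temperley--Lieb algebra on $n$ strands \cite{elias,el,abe1}.
A cap acts by a divided difference between the values at subexpressions $(\dots,i,0,j,\dots)$ and $(\dots,1-i,0,1-j,\dots)$.
Any two subexpressions with the same value of $\pi$ are connected by such moves.
So a function is killed by all caps exactly when it depends only on $\pi$, and $\JW_R(\uw)=\JW_R({}_sn)$.
\end{rem}

\section{Applications to the Hecke category}

Now let $R$ be a field, and assume that every $\alpha_s^\vee$ is non-zero.
Then $B_{\uw}$ is the Bott--Samelson bimodule of \cite{abe1}, up to the normalization of the grading.
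For a direct summand $M$ of $B_{\uw}$, the \emph{stalk} $M^x$ is the projection of $M$ to the component at $x$.
We use the following results of \cite[\S\S3--4]{abe1}, whose hypothesis is verified for Abe realizations in \cite{abe2}.
\begin{enumerate}[label=(H\arabic*)]
\item\label{h1}
For reduced $\uw$, the object $B(w)$ is the indecomposable summand of $B_{\uw}$ with non-zero stalk at $w$.
Its stalks are graded free.

\item\label{h2}
Suppose $B(w)^x$ has a basis in degrees $d_1,\dots,d_r$, and put $h_x=\sum_iv^{\ell(w)-\ell(x)-2d_i}$.
Then $\sum_xh_xH_x$ is bar-invariant in the Hecke algebra, where $\overline{H_s}=H_s+v-v^{-1}$.

\item\label{h3}
For reduced $\uy$, every homogeneous $\OO$-linear map $B(w)^y\to B_{\uy}^y=\OO\one_y$ is induced by a homogeneous morphism $B(w)\to B_{\uy}$.
This is a consequence of the light leaves basis theorem.
\end{enumerate}

Write $M=B(w)=fB_{\uw}$ for an idempotent $f$ of degree zero.
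As in the proof of Lemma~\ref{poincare}, both $f$ and $f^\dagger$ fix $\one$.
The degree zero endomorphisms of $M$ form a finite-dimensional local algebra, so $ff^\dagger$ is invertible on $M$.
Hence $f^\dagger:M\to f^\dagger B_{\uw}\cong M^*$ is a split injection between free modules of equal rank.
In other words, the intersection form is perfect on $M$.

We also need an identity familiar from the proof of the Carrell--Peterson criterion \cite{carrell}.
Expanding along a reduced expression gives
\[
\overline{H_x}\equiv H_x+(v-v^{-1})\sum_{tx<x}H_{tx}\pmod{(v-1)^2}.
\]
Differentiating the equation in \ref{h2} at $v=1$ therefore yields
\begin{equation}\label{eq:derivative}
h_y'(1)=\sum_{y\to z\le w}h_z(1).
\end{equation}

\begin{lem}\label{gram}
Let $y<w$, let $m_1,\dots,m_r$ be a homogeneous basis of $M^y$, and put $G=(\langle m_i,m_j\rangle/E_{y,y})$.
Then the entries of $G^{-1}$ lie in the ideal $\OO_{>0}$, and $\det G^{-1}$ has degree $h_y'(1)$.
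\end{lem}

\begin{proof}
The entry $G_{ij}$ has degree $d_i+d_j-\ell(w)+\ell(y)$, which gives the degree of the determinant.

By \ref{h3} choose homogeneous morphisms $\psi_i:M\to B_{\uy}$ with $\psi_i(m_j)=\delta_{ij}\one_y$.
In $B_{\uy}$ we have $\langle\one_y,\one_y\rangle=\pm E_{y,y}$.
So $\psi_i^\dagger(\one_y)=\pm E_{y,y}m_i^*$, where the $m_i^*$ form the dual basis for the intersection form.
It follows that $\psi_j\psi_i^\dagger$ acts on the stalk $\OO\one_y$ as $\pm(G^{-1})_{ij}$.
This entry is therefore a homogeneous polynomial.

If it were a non-zero scalar, then $\psi_i^\dagger\psi_j$ would be a non-nilpotent endomorphism of $M$ of degree zero, and hence invertible.
This is impossible, because it factors through $B_{\uy}$ and so kills the stalk at $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stalks}]
By Theorem~\ref{detect}, we must show that $M^y$ has rank one if and only if $N_{x,w}$ is a non-zero scalar for all $x\in[y,w]$.
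We use downward induction on $y$, the case $y=w$ being clear.
Put $\delta=\ell(w)-\ell(y)$.
For every $x\le w$ the vector $\one_x$ spans the degree zero part of $M^x$, and $\langle\one_x,\one_x\rangle=\pm E_{x,w}$.

Suppose $M^y$ has rank one, so that $h_y=v^\delta$.
By \ref{c3}, the sum in \eqref{eq:derivative} has $|T_w(y)|-\ell(y)\ge\delta$ terms.
Each term is at least $1$, and the sum equals $\delta$.
So $|T_w(y)|=\ell(w)$, and $M^z$ has rank one for every edge $y\to z\le w$.
By induction $N_{x,w}$ is a non-zero scalar for all $y<x\le w$.
The form is non-degenerate on $M^y=\OO\one_y$, so $E_{y,w}\ne0$.
Thus $N_{y,w}$ is also a non-zero scalar.

Conversely, suppose the numerators on $[y,w]$ are non-zero scalars.
Then $|T_w(y)|=\ell(w)$, and by induction $h_z(1)=1$ for $y<z\le w$.
So \eqref{eq:derivative} gives $h_y'(1)=\delta$.
For $m\in M^y$, equation \eqref{eq:push} and Proposition~\ref{polynomial} give
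\[
\langle m,\one_y\rangle\in\sum_{u\le w}\OO E_{y,u}\subseteq\OO\prod_{t\in T_w(y)}\alpha_t^{-1}=\OO\langle\one_y,\one_y\rangle .
\]
We can therefore choose a homogeneous basis of $M^y$ with $m_1=\one_y$ and $m_2,\dots,m_r$ orthogonal to $m_1$.
Then $G^{-1}$ is block diagonal, with first block $\pm E_{y,y}/E_{y,w}$ of degree $\delta$.
By Lemma~\ref{gram}, the other block has entries in $\OO_{>0}$ and a non-zero determinant of degree zero.
That block must be empty, so $r=1$.
\end{proof}

\begin{rem}\label{rem:exotic}
Steps 2 and 3 of Theorem~\ref{edge} are needed even over the real numbers.
Take the rank three group with labels $5,5,2$, and the symmetric Cartan matrix with off-diagonal entries $-2\cos(\pi/5)$, $-2\cos(2\pi/5)$ and $0$.
This defines an Abe realization in which the infinite group $W$ acts through the icosahedral group, so infinitely many reflections share a root.
The Coxeter graph is a tree, so \eqref{eq:psi} allows no deformation of the Cartan matrix other than rescaling.
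\end{rem}

\begin{rem}
We have not proved a higher rank analogue of Hazi's rotatability theorem, which enters here only through the hypothesis \eqref{eq:abe}.
Nor do we determine stalks of rank greater than one.
The dihedral binomial coefficients cannot do this in general.
In type $A$ they are all units, yet Braden's examples \cite[Appendix]{williamson} show that such stalks can depend on the characteristic.
\end{rem}

\end{document}
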